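# Two-dimensional spanning webs with random weights as (1,2) logarithmic minimal model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spanning webs on a cylinder are studied for a square lattice whose bonds carry stationary ergodic random weights. We assume only that the weights and their inverses have finite means. We prove that the universal part of the partition function is a character of symplectic fermions for every combination of open and closed boundaries. In particular, the quenched free energy of a strip has a Casimir term with effective central charge $-2$ for equal boundaries and $1$ for mixed ones. The disorder enters the universal part through a single anisotropy factor. Neither moment exponent can be lowered.

*Keywords*: spanning webs, random conductances, Casimir effect, symplectic fermions, logarithmic conformal field theory.

## I. INTRODUCTION

By Kirchhoff's theorem [1], the weighted number of spanning trees of a graph is a determinant. On the square lattice this determinant describes a critical system with central charge $-2$. On a cylinder the trees belong to the larger family of spanning webs, or cycle-rooted spanning forests, whose components may contain winding cycles. Brankov, Grigorev, Priezzhev and Tipunin [2] computed the partition function of webs with unit weights by diagonalizing the Laplacian. They found that its universal part is a character of symplectic fermions [3], and they related the cycles to the defect lines of dense polymers [4].

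Later work has extended this result in two directions. The first concerns ratios of determinants and the law of the cycles [5–8]. Universality of this law is known for planar graphs on which the random walk converges to Brownian motion and obeys a uniform crossing estimate [9]; see [10] for loop soups. Such results do not determine the Casimir term, which cancels in the ratios. The second direction concerns the determinant itself, whose constant term has been found on flat surfaces and polygons [11–13]. The closest result to ours is that of Izyurov and Khristoforov [12]. It allows more general surfaces, but requires a doubly periodic lattice with reflection and rotation symmetries.

For a disordered system, the Casimir term of the quenched free energy defines the effective central charge. It has been studied perturbatively and numerically for random-bond Potts models [14,15]. We know of no rigorous determination of it for trees or webs with disorder in the bulk.

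In this paper we obtain the whole character, including its Casimir prefactor, for stationary ergodic weights $c_e$ with $\mathbb E(c_e+c_e^{-1})<\infty$. The weights need not be bounded, weakly fluctuating or symmetric. Convergence in typical samples is not enough for this purpose, because rare regions could dominate the mean free energy. The main new ingredient is a deterministic bound on the interaction between the ends of a planar slab. It is *linear* in $\sum(c_e+c_e^{-1})$, and so it controls these regions under first moments alone.

We use several known ideas. The loop expansion and its relation to Fredholm determinants are as in [16,17]. The slab bound adapts Carleman's differential inequality [18]. Homogenization of the energy under first moments is due to Neukamm, Schäffner and Schlömerkemper [19] (see also [20]), and we prove the version needed on a cylinder. The local comparison with an infinite lattice follows the idea of [12].

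Section II defines the model and states the results. Section III contains the proofs, and Section IV gives their interpretation in terms of Virasoro characters.

## II. THE SPANNING WEBS MODEL

### A. Cylinder with random weights

Each bond $e$ of $\mathbb Z^2$ carries a weight $c_e>0$, and we put $w_e=c_e+c_e^{-1}$. The indices $1,2$ denote the horizontal and vertical bonds leaving the origin. We assume that the law of the weights is invariant and ergodic under lattice translations, and that
$$\bar w=\mathbb E(w_1+w_2)<\infty. \tag{1}$$
The effective conductivity $\sigma$ and the anisotropy factor $v$ are defined by
$$p\cdot\sigma p=\inf_h\mathbb E\sum_{k=1,2}c_k(p_k+\nabla_kh)^2,\qquad v=\frac{\sigma_{22}}{\sqrt{\det\sigma}}. \tag{2}$$
Here $h$ runs over bounded functions of finitely many weights, and $\nabla_kh$ is the increment of $h$ under a unit translation. The Cauchy–Schwarz inequality gives $p\cdot\sigma p\ge p_k^2/\mathbb Ec_k^{-1}$, so $\sigma$ is positive definite. If the law is invariant under rotation by $\pi/2$, then $v=1$.

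Column $x$ consists of the sites $(x,y)$, the vertical bonds between them, and the horizontal bonds leading to column $x+1$. We consider two kinds of weights on $\mathbb Z_M\times\mathbb Z$.

- The *glued* cylinder is obtained by closing up columns $0,\dots,M-1$ of the plane.
- A *seamless* cylinder is one in which every block of $\lceil M/2\rceil$ cyclically consecutive columns has the same law as in the plane.

For independent weights the glued cylinder is seamless. Seamless cylinders also exist for finite-range functions of independent identically distributed variables when $M$ is large. They exist for uniformly shifted periodic weights when the period divides $M$.

We keep the rows $1,\dots,N$ and use the labels of [2]: $\mu=1$ or $0$ for an open or closed top, and $\nu$ likewise for the bottom. At an open boundary the outgoing vertical bonds end at a common root. At a closed boundary they are deleted. In a spanning web, the component of the root is a tree, and every other component contains exactly one cycle, which is non-contractible. If $s$ is the number of cycles, the partition function is
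$$Z^{(\mu,\nu)}_{MN}(\omega)=\sum_{\rm webs}\xi^{s}\prod_{e\in\rm web}c_e=\det\Delta,\qquad \xi=2+\omega+\omega^{-1}. \tag{3}$$
The second equality is Forman's theorem [5,6]. The weighted Laplacian $\Delta$ acts on functions that vanish at the root and satisfy $u(x+M,y)=z\,u(x,y)$, where $z=-\omega$. We take $|\omega|=1$, and exclude $\omega=-1$ when both boundaries are closed.

### B. Cylinder with closed boundaries

Give each dual bond the weight $c_e^*=1/c_e$, and reflect the dual lattice by $x\to-x$. Columns then correspond to columns. The weights $c^*$ satisfy the same assumptions as $c$, and glued or seamless cylinders remain so.

The duals of the bonds absent from a web form a web with both boundary types reversed. Its cycles interlace with the original ones. Their number is $s$ for mixed boundaries, and $s-1$ when the original boundaries are both closed. Therefore
$$Z^{(1,0)}_{MN}[c]=\Pi\,Z^{(0,1)}_{MN}[c^*],\qquad Z^{(0,0)}_{MN}[c]=\xi\,\Pi\,Z^{(1,1)}_{M,N-1}[c^*], \tag{4}$$
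where $\Pi$ is the product of all weights of the graph on the left-hand side.

### C. Universal part of the partition function

Put $\kappa=\frac1{12}-\frac18(\mu-\nu)^2$ and
$$\chi^{(\mu,\nu)}(q,\omega)=q^{\kappa}\prod_{j\ge0}\big(1+\omega q^{j+\frac{\mu+\nu}2}\big)\big(1+\omega^{-1}q^{j+\frac{\mu+\nu}2}\big). \tag{5}$$
We shall prove that there are constants $f$ and $\beta^{(\mu,\nu)}$, depending only on the law of the weights, with the following properties.

**(A)** *Let $M,N\to\infty$ with $M/N\to\rho\in(0,\infty)$, and put $q=e^{-\pi v\rho}$. On glued and on seamless cylinders,*
$$\ln\frac{Z^{(\mu,\nu)}_{MN}(\omega)}{Z^{(\mu,\nu)}_{MN}(1)}\longrightarrow\ln\frac{\chi^{(\mu,\nu)}(q,\omega)}{\chi^{(\mu,\nu)}(q,1)}\quad\text{in }L^1. \tag{6}$$

**(B)** *On glued cylinders the limit $F_N^{(\mu,\nu)}=\lim_{M\to\infty}M^{-1}\mathbb E\ln Z^{(\mu,\nu)}_{MN}$ exists and does not depend on $\omega$. It satisfies*
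$$F^{(\mu,\nu)}_N=fN+\beta^{(\mu,\nu)}-\frac{\pi v\kappa}{N}+o(1/N). \tag{7}$$
*If the horizontal translation alone is ergodic, then $M^{-1}\ln Z^{(\mu,\nu)}_{MN}\to F^{(\mu,\nu)}_N$ almost surely.*

**(C)** *On seamless cylinders, in the limit considered in (A),*
$$\mathbb E\ln Z^{(\mu,\nu)}_{MN}(\omega)=fMN+\beta^{(\mu,\nu)}M+\ln\chi^{(\mu,\nu)}(q,\omega)+o(1). \tag{8}$$

For unit weights, (8) is the scaling limit found in [2].

## III. CALCULATION OF THE PARTITION FUNCTION

In Subsections A–F the top is open. We write $\kappa_1=1/12$ and $\kappa_0=-1/24$. Let $D_\nu(a,b)$ be the determinant on the rows $a<y<b$, with open top and bottom of type $\nu$. Thus $Z^{(1,\nu)}_{MN}=D_\nu(0,H)$ with $H=N+1$. The symbols $C,C'$ denote positive constants.

### A. Loop expansion

Let $d(p)$ be the sum of the weights at a site $p$. A loop $\ell$ is a closed walk that avoids the root and has a marked starting point. Its mass $m(\ell)$ is the product of the factors $c_{pp'}/d(p)$ over its steps, divided by the number of steps. Expanding the logarithm gives, for the principal submatrix on a set $U$,
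$$\ln\det\Delta_U=\sum_{p\in U}\ln d(p)-\sum_{\ell\subset U}m(\ell)z^{{\rm wind}(\ell)}. \tag{9}$$
The series converges absolutely because the top is open. For disjoint sets of sites $A,B$, inclusion–exclusion gives
$$I(A,B):=\ln\frac{\det\Delta_{A^c}\det\Delta_{B^c}}{\det\Delta\,\det\Delta_{(A\cup B)^c}}=\sum_{\ell\text{ meets }A\text{ and }B}m(\ell)z^{{\rm wind}(\ell)}. \tag{10}$$
We write $m(A,B)$ for this sum at $z=1$, so that $I(A,B)\le m(A,B)$.

Let $S$ be the Schur complement of $\Delta$ on $A\cup B$. The ratio in (10) equals $\det S_{AA}\det S_{BB}/\det S$. By Jacobi's identity, it also equals the same expression with $S$ replaced by the restriction of $\Delta^{-1}$ to $A\cup B$. Hence
$$I(A,B)=-\sum_k\ln(1-\lambda_k^2), \tag{11}$$
where the $\lambda_k$ may be taken to be the singular values of either $S_{AA}^{-1/2}S_{AB}S_{BB}^{-1/2}$ or $P_BP_A$. Here $P_A$ is the projection on the functions harmonic outside $A$, orthogonal for the energy $\sum c_e|\nabla_eu|^2$. Its kernel consists of the functions vanishing on $A$.

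For $0<a<b<H$ and any family $Y_\nu(a,b)$, define the second difference
$$\delta Y=Y_1(a,H)+Y_\nu(0,b)-Y_\nu(0,H)-Y_1(a,b). \tag{12}$$
If $A$ and $B$ are the rows $a$ and $b$, then $I(A,B)=\delta\ln D$.

### B. Loops crossing a slab

A *slab* of length $L$ is a rectangular piece of the lattice made of $L+1$ consecutive cross-sections. Each cross-section is a path with at least one end joined to the root. Let $A,B$ be the first and last cross-sections, and let $W$ be the sum of $w_e$ over the bonds of the slab, including the root bonds.

*If the slab is the only connection between $A$ and $B$ that avoids the root, then, for arbitrary positive weights,*
$$m(A,B)\le K(L^2/W),\qquad K(\theta)=2\sum_{k\ge1}\ln\coth k\theta\le\frac{\pi^2}{4\theta}. \tag{13}$$
*Two columns of a cylinder are joined by two slabs, and then $m(A,B)$ is at most the sum of the two corresponding terms.*

The last inequality in (13) follows from $\int_0^\infty\ln\coth t\,dt=\pi^2/8$. Note also that $K(\theta)\le Ce^{-2\theta}$ for $\theta\ge1$.

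*Reduction to an isolated slab.* Halve the weights of the bonds within $A$ and within $B$, root bonds included. Let $\Lambda$ be the Schur complement of the resulting slab on $A\cup B$. Then $S$ is the sum of $\Lambda$ and a non-negative block-diagonal matrix. Thus $S_{AA}^{-1/2}S_{AB}S_{BB}^{-1/2}$ is obtained from $\Lambda_{AA}^{-1/2}\Lambda_{AB}\Lambda_{BB}^{-1/2}$ by multiplying on both sides by contractions. For two slabs the same holds with the direct sum of the two matrices. By (11), it suffices to prove that the singular values for one isolated slab, in decreasing order, satisfy
$$\lambda_k\le1/\cosh(kL^2/W). \tag{14}$$

*Reflection.* Assume $\lambda_k>0$ and write $\lambda_j=1/\cosh\gamma_j$ for $j\le k$. The singular vectors give linearly independent real functions $\phi_j$ on $A$, and functions $\psi_j$ on $B$, with
$$\Lambda_{AB}\psi_j=-\lambda_j\Lambda_{AA}\phi_j,\qquad \Lambda_{BA}\phi_j=-\lambda_j\Lambda_{BB}\psi_j .$$
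Reflect the slab repeatedly to form a half-infinite strip with columns $x=0,1,2,\dots$. The junction columns regain their full weights.

Define $u_j$ on column $nL$ to be $\phi_j\cosh n\gamma_j$ for even $n$ and $\psi_j\cosh n\gamma_j$ for odd $n$, and extend it harmonically inside each slab. Since
$$\cosh(n-1)\gamma+\cosh(n+1)\gamma=2\cosh\gamma\cosh n\gamma,$$
the function $u_j$ is harmonic on the junction columns as well. It is harmonic on column $0$ because $\lambda_j\cosh\gamma_j=1$. Any fixed combination of $u_1,\dots,u_k$ has energy at most $Ce^{2n\gamma_k}$ in the first $n$ slabs.

*Nodal domains.* Choose sites $p_1<\dots<p_k$ of column $0$ for which the matrix $\phi_j(p_i)$ is invertible. Take the combination $u$ with $u(p_i)=(-1)^i$. Let $\Omega_i$ be the connected component of $\{(-1)^iu>0\}$ containing $p_i$.

Each $\Omega_i$ is infinite by the maximum principle, and so it meets every column. The sets $\Omega_i$ are distinct. Indeed, a path of constant sign from $p_i$ to $p_l$, $l>i+1$, would enclose $\Omega_{i+1}$, since the three points lie on the boundary of a planar strip.

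*Growth in one domain.* The function $U=|u|\mathbf 1_{\Omega_i}$ is subharmonic, and $|\nabla U|\le|\nabla u|$ on each bond. Let $V_x$ and $T_x$ be its energies on the vertical and horizontal bonds of column $x$, and put $\mathcal E_x=\sum_{x'<x}(V_{x'}+T_{x'})$. Let $\Gamma_x$ be the sum of $c_e$ over the horizontal bonds of column $x$ with left end in $\Omega_i$. Let $\Gamma'_x$ be the sum of $1/c_e$ over its vertical bonds with an end in $\Omega_i$.

Starting at the maximum of $U$ in column $x$, move towards the root until leaving $\Omega_i$. The Cauchy–Schwarz inequality along this path gives $\max_yU(x,y)^2\le\Gamma'_xV_x$. Green's formula on the columns $0,\dots,x$ and subharmonicity now give
$$\mathcal E_x\le\sum_yc_{(x,y),(x+1,y)}\,U(x,y)\,[U(x+1,y)-U(x,y)]\le\sqrt{\Gamma'_xV_x\,\Gamma_xT_x}.$$
The right-hand side is at most $\frac14(\Gamma_x+\Gamma'_x)(\mathcal E_{x+1}-\mathcal E_x)$. Using $\ln(1+t)\ge2t/(2+t)$, we obtain
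$$\ln\frac{\mathcal E_{x+1}}{\mathcal E_x}\ge\frac4{\Gamma_x+\Gamma_x'+2},\qquad x\ge1. \tag{15}$$
Here $\mathcal E_1>0$, because $U(p_i)=1$ and column $0$ is joined to the root.

Sum the denominator of (15) over the $k$ domains. A horizontal bond is counted at most once, and a vertical bond at most twice. Moreover, $2k$ is at most the sum of $w_e$ over the horizontal bonds of a column, since $w_e\ge2$. For each $n$ there is therefore a domain with
$$\sum_{x=1}^{nL-1}(\Gamma_x+\Gamma'_x+2)\le 2nW/k.$$
For that domain, (15) and the Cauchy–Schwarz inequality give
$$2n\gamma_k+C\ge\frac{2k(nL-1)^2}{nW}.$$
Letting $n\to\infty$ yields $\gamma_k\ge kL^2/W$. This proves (14), and hence (13).

We need two consequences. First, let $A,B$ be the rows $a,b$ of a cylinder in which $M$ and $b-a$ are comparable to $H$. Choose two opposite columns. A loop either meets both, or lies in one of two rectangles with open sides. In these rectangles the rows are cross-sections of a slab. Three applications of (13) give
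$$0\le I(A,B)\le m(A,B)\le CH^{-2}\sum_ew_e. \tag{16}$$
The right-hand side converges in $L^1$ by the ergodic theorem, so $I(A,B)$ is uniformly integrable.

Second, consider a thin cylinder of height $h$, with $M\to\infty$ and $h/M\to t\in(0,1/(7\bar w)]$. Call a loop *long* if it visits at least $M/3$ columns. A long loop meets two consecutive columns among the seven columns $\lfloor jM/7\rfloor$. For each slab between such columns, $W/(Lh)\to\bar w$ in $L^1$. By (13),
$$\limsup\mathbb E\,m(\text{long loops})\le14K\!\left(\frac1{7t\bar w}\right)\le Ce^{-C'/t}. \tag{17}$$

### C. Interaction of two rows

Put $X_\nu(a,b)=\ln\chi^{(1,\nu)}(e^{-\pi vM/(b-a)},\omega)$. Let $M/H\to\rho$, $a/H\to\bar a$ and $b/H\to\bar b$, with $0<\bar a<\bar b<1$. We prove that, on glued and on seamless cylinders,
$$\delta(\ln D-X)\to0\quad\text{in }L^1. \tag{18}$$

By (16), it suffices to find within any subsequence a further one along which the convergence is almost sure. Split the cylinder into two blocks with the planar law, and extend each block to a planar environment. Averages of an integrable stationary field over macroscopic rectangles in a block converge in $L^1$. We pass to a subsequence along which they converge almost surely for countably many fields, their truncations, and a dense family of rectangles. For the realization now fixed, all rescaled fields used below are equi-integrable and converge weakly to their means.

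*Convergence of the energy.* Write $\langle\cdot\rangle=H^{-2}\sum_e$ and $\partial=H\nabla$, so that the energy is $\mathcal E_H(u)=\langle c|\partial u|^2\rangle$. Interpolate lattice functions piecewise linearly and rescale them to $(0,\rho)\times(0,1)$. The limiting energy is $\mathcal E(u)=\int\nabla\bar u\cdot\sigma\nabla u$, defined on twisted $H^1$ functions vanishing on the open edges.

For any set of bonds $Q$ we have $\langle|\partial u|\mathbf 1_Q\rangle^2\le\mathcal E_H(u)\langle c^{-1}\mathbf 1_Q\rangle$. A sequence of bounded energy thus has equi-integrable gradients. A subsequence converges in $L^1$ and weakly in $W^{1,1}$, and vanishing on a row passes to the limit as a zero trace. We say that $u_H\to u$ *weakly* if the energies are bounded and $u_H\to u$ in $L^1$. We say *strongly* if in addition $\mathcal E_H(u_H)\to\mathcal E(u)$.

Let $g^i$ be the limit, in the weighted $L^2$ norm, of a minimizing sequence $e_i+\nabla h$ in (2), where $e_i$ is a unit vector. The current $j^i=cg^i$ is integrable by (1). The Euler equation says that it is divergence-free, and gives
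$$\mathbb Ej^i=\sigma e_i,\qquad \mathbb E\sum_kj^i_kj^l_k/c_k=\sigma_{il}.$$
Let $u_H\to u$ weakly, with $u_H$ real and uniformly bounded. For a smooth vector field $\psi$ supported inside the blocks, put $J=\sum_i\psi_ij^i$. Then
$$\mathcal E_H(u_H)\ge2\langle J\,\partial u_H\rangle-\langle J^2/c\rangle .$$
Summation by parts turns $\langle J\,\partial u_H\rangle$ into $-\sum_i\langle u_H\,j^i\,\partial\psi_i\rangle$, with functions averaged over the two ends of each bond. This converges to $\int\nabla u\cdot\sigma\psi$, since $u_H$ is bounded and $j^i$ is equi-integrable. The last term converges to $\int\psi\cdot\sigma\psi$. Maximizing over $\psi$ gives
$$\liminf\mathcal E_H(u_H)\ge\mathcal E(u). \tag{19}$$
Truncating the real and imaginary parts extends (19) to all weakly convergent sequences.

Conversely, let $u$ be smooth and vanish near the open edges. Choose bounded local $h_i$ with $e_i+\nabla h_i$ within $\epsilon$ of $g^i$, and put $u_H=u+H^{-1}\sum_ih_i\,\partial_iu$. Then
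$$\partial u_H=\sum_i(e_i+\nabla h_i)\,\partial_iu+O(1/H),$$
so $\mathcal E_H(u_H)\to\mathcal E(u)+O(\epsilon)$. The bonds next to the block boundaries are negligible by equi-integrability of $c$. By density and a diagonal argument, every $u$ of finite energy is a strong limit. If $u$ vanishes on the line $y=\bar a$, the same construction gives $u_H$ vanishing on row $a$, and likewise for row $b$.

If $u_H\to u$ strongly and $u'_H\to u'$ weakly, then $\mathcal E_H(u_H,u'_H)\to\mathcal E(u,u')$. To see this, apply (19) to $u_H+\epsilon u'_H$ and let the complex number $\epsilon$ tend to zero. We can therefore pass to the limit in the orthogonality relations that define $1-P_A$ and $1-P_B$. Hence $P_A$ and $P_B$ preserve weak convergence. They also preserve strong convergence, since $\mathcal E_H(P_Au_H)=\mathcal E_H(P_Au_H,u_H)$.

*Compactness.* Next we show that
$$u_H\to0\text{ weakly}\quad\Longrightarrow\quad\mathcal E_H(P_BP_Au_H)\to0. \tag{20}$$
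Put $u=P_Au_H$, which tends weakly to zero. Fix $T$ and let $\epsilon_T=\mathbb E(c_1^{-1}\mathbf 1_{c_1^{-1}>T})+1/T$. By Markov's inequality, some row between $a$ and $(a+b)/2$ has all of the following properties, with sums taken along that row:
$$\sum c|\nabla u|^2\le C/H,\qquad\sum c^{-1}\mathbf 1_{c^{-1}>T}\le C\epsilon_TH,\qquad\sum|u|=o(H).$$
On a segment of length $\tau H$, the maximum of $|u|$ is at most its mean plus its variation. On this row we thus have
$$\max|u|\le o(1)+C\sqrt{T\tau+\epsilon_T}.$$
By the maximum principle the same bound holds on all higher rows. Taking $T$ large and then $\tau$ small shows that $u\to0$ uniformly from row $\lfloor(a+b)/2\rfloor$ upwards.

Let $\eta(y)$ increase linearly from $0$ on that row to $1$ on row $b$, and be constant elsewhere. Then $\eta u=u$ on $B$, and $\mathcal E_H(u,\eta^2u)=0$ because $\eta^2u$ vanishes on $A$. Therefore
$$\mathcal E_H(P_Bu)\le\mathcal E_H(\eta u)=\sum_{e=pp'}c_e(\nabla_e\eta)^2\,{\rm Re}\,u(p)\overline{u(p')}\longrightarrow0,$$
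which proves (20).

It follows that $P_BP_A$ maps weakly convergent sequences to strongly convergent ones. Each singular value $\lambda_k$ then converges to its continuum counterpart. The lower bound follows from the min–max principle, applied to strong approximations of the limiting singular vectors. For the upper bound, orthonormal eigenvectors of $P_AP_BP_A$ with eigenvalues bounded away from zero converge strongly, along a subsequence, to orthonormal eigenvectors of the limit.

To control the tail of (11), take a row $B'$ midway between $A$ and $B$. If $u$ is harmonic outside $A$, then $u-P_{B'}u$ vanishes on and above $B'$. Hence $P_BP_A=(P_BP_{B'})(P_{B'}P_A)$. By (11) and (16), both factors have bounded Hilbert–Schmidt norms. So $\sum_k\lambda_k\le C$, and $\lambda_k\le C/k$. The limit of $\lambda_1$ is less than one, as we compute next. We may thus pass to the limit in (11) term by term.

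*The continuum value.* Write $z=e^{2\pi i\alpha}$ and $k_n=2\pi(n+\alpha)/\rho$, and expand
$$u=\sum_{n\in\mathbb Z}e^{ik_n(x-\sigma_{12}y/\sigma_{22})}\hat u_n(y).$$
Then $\mathcal E(u)=\rho\sigma_{22}\sum_n\int(|\hat u_n'|^2+t_n^2|\hat u_n|^2)\,dy$, with $t_n=|k_n|/v$. The Green function of one mode is proportional to $s_\nu(ty)\sinh t(1-y')$ for $y\le y'$, where $s_1=\sinh$ and $s_0=\cosh$. Each mode contributes one singular value, given by
$$1-\lambda^2=1-\frac{s_\nu(t\bar a)\sinh t(1-\bar b)}{s_\nu(t\bar b)\sinh t(1-\bar a)}=\frac{s_\nu(t)\sinh t(\bar b-\bar a)}{s_\nu(t\bar b)\sinh t(1-\bar a)}.$$
For $0<\alpha<1$ we conclude that
$$I(A,B)\to\Phi_1(1-\bar a)+\Phi_\nu(\bar b)-\Phi_\nu(1)-\Phi_1(\bar b-\bar a), \tag{21}$$
where $\Phi_\nu(h)=\sum_n\ln\big(1+(-1)^\nu e^{-2t_nh}\big)$.

By the triple product formula, $\chi^{(1,0)}$ and $2\sin(\pi\alpha)\,\chi^{(1,1)}$ are Jacobi theta functions divided by the Dedekind function. Their modular transformation reads
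$$\ln\chi^{(1,\nu)}(e^{-\pi v\rho/h},\omega)=\Phi_\nu(h)-\frac{2\pi h}{v\rho}\Big(\alpha^2-\alpha+\frac16\Big)-\nu\ln(2\sin\pi\alpha). \tag{22}$$
The last two terms cancel in the second difference, so (21) equals $\lim\delta X$. Both limits are continuous at $\alpha=0$, so they agree there too. This proves (18).

### D. Dependence on the weight of the cycles

Second differences determine a quantity once it is known on thin cylinders. Suppose that a family $R_\nu(a,b)$ satisfies $\delta R\to0$ in $L^1$ in all the limits of Subsection C. Suppose also that, for small $t>0$,
$$\limsup\mathbb E|R_\nu(a,b)|\le Ce^{-C'/t}\quad\text{when }(b-a)/M\to t. \tag{23}$$
Put $y_j=\lfloor jH/n\rfloor$, apply (12) to the triples $(y_j,y_{j+1},y_{j+2})$, and sum:
$$R_\nu(0,H)=R_\nu(0,y_2)+\sum_{j=1}^{n-2}\big[R_1(y_j,y_{j+2})-R_1(y_j,y_{j+1})\big]+o(1).$$
Thus $\limsup\mathbb E|R_\nu(0,H)|\le2nCe^{-C'n\rho/2}$ for every large $n$. Hence $R_\nu(0,H)\to0$ in $L^1$.

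Take for $R$ the difference between the values of $\ln D-X$ at $\omega$ and at $1$. Its second differences tend to zero by (18). Only long loops can wind around the cylinder, so (9) and (17) bound the contribution of $\ln D$ to (23). For the contribution of $X$, formula (5) gives
$$X_\nu(a,b)+\frac{\pi v\kappa_\nu M}{b-a}=O(e^{-\pi v/(2t)}). \tag{24}$$
This proves (A) for an open top.

### E. Infinite strip

Fix $H$ and consider the strip $0<y<H$ in the plane. Let $r_j$ be the expected mass of the loops whose leftmost column is $0$ and whose rightmost column is $j$. Let $\Delta_{[n]}$ be the submatrix on columns $1,\dots,n$. By (9) and monotone convergence,
$$\frac1n\mathbb E\ln\det\Delta_{[n]}\longrightarrow F_\nu(H):=\mathbb E\sum_y\ln d(0,y)-\sum_{j\ge0}r_j. \tag{25}$$
The limit is finite, because the determinant is at least the weight of one spanning tree.

On the glued cylinder, $D_\nu(0,H)/\det\Delta_{[M-1]}$ is the determinant of the Schur complement on column $0$. This matrix lies between the Laplacian of the vertical bonds of that column and ${\rm diag}(d)$. The logarithm of the ratio is therefore bounded in modulus by $C\sum(1+|\ln c_e|)$, summed over the bonds touching column $0$. This is $O(1)$ in mean and $o(M)$ almost surely. So $F^{(1,\nu)}_N=F_\nu(N+1)$. By Fischer's inequality $\ln\det\Delta_{[n]}$ is subadditive, and Kingman's theorem gives the almost sure assertion in (B).

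Now put $F_\nu(a,b)=F_\nu(b-a)$. Then $\delta F=\sum_jr'_j$, where $r'_j$ counts only the loops meeting both rows $a$ and $b$. The expected mass of such loops in columns $1,\dots,M-1$ is $\sum_j(M-1-j)_+r'_j$. It differs from $M\delta F$ by at most $\sum_j(j+1)r'_j$, which is the expected mass of such loops meeting column $0$ of the strip. It differs from $\mathbb E\,m(A,B)$ on the glued cylinder by the analogous mass on the cylinder.

Both errors are bounded independently of $M\ge4H$, provided $b-a$ is comparable to $H$. Indeed, a loop meeting column $0$ either stays in the rectangle $|x|<H$ or meets one of the columns $\pm H$. In each case (13) bounds the expected mass by a constant. Therefore
$$|\mathbb E\,m(A,B)-M\delta F|\le C. \tag{26}$$
Let $M/H\to\rho$, and use (18) with $z=1$. Then divide by $\rho$ and let $\rho\to\infty$, using (24). For $\varepsilon_\nu(h)=F_\nu(h)+\pi v\kappa_\nu/h$ we obtain $H\,\delta\varepsilon\to0$. By a subsequence argument, this is uniform for $(a/H,b/H)$ in compact subsets of $\{0<\bar a<\bar b<1\}$.

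With $l=b-a$, $n=b$ and $k=H-b$, the relation says that $\varepsilon_\nu(n+k)-\varepsilon_\nu(n)$ and $\varepsilon_1(l+k)-\varepsilon_1(l)$ differ by $o(1/H)$. Put $g(k)=\varepsilon_1(2k)-\varepsilon_1(k)$. Comparing two increments with a third that starts lower than both gives
$$\varepsilon_\nu(n+k)-\varepsilon_\nu(n)=g(k)+o(1/k), \tag{27}$$
uniformly for $n/k$ in compact subsets of $(0,\infty)$. In particular,
$$g(k+l)=g(k)+g(l)+o(1/k)\qquad\text{for }\tfrac12\le k/l\le2 .$$
Hence $g_\infty(k)=\lim_j2^{-j}g(2^jk)$ exists, and $g(k)=g_\infty(k)+o(1/k)$. The function $g_\infty$ is exactly additive in the same range. Induction on $k$ gives $g_\infty(k)=fk$ for some constant $f$.

By (27), the function $\varepsilon_\nu(n)-fn$ changes by $o(1/n)$ between $n$ and any point of $[2n,4n]$. Summing along the powers of two shows that it equals $\beta_\nu+o(1/n)$ for some constant $\beta_\nu$. Thus
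$$F_\nu(H)=fH+\beta_\nu-\frac{\pi v\kappa_\nu}{H}+o(1/H). \tag{28}$$
This proves (B) for an open top, with $\beta^{(1,\nu)}=\beta_\nu+f$.

### F. Finite cylinder

On a seamless cylinder put
$$R_\nu(a,b)=\mathbb E\ln D_\nu(a,b)-X_\nu(a,b)-M(fh+\beta_\nu),\qquad h=b-a.$$
Its second differences tend to zero by (18). It remains to check (23).

A loop that is not long is contractible, and its mass depends on at most $M/3+1$ consecutive columns. Its expected mass is therefore the same as in the plane. Comparing (9) with (25), we get
$$|\mathbb E\ln D_\nu(a,b)-MF_\nu(h)|\le\mathbb E\,m(\text{long loops})+M\sum_{j+1\ge M/3}r_j,$$
where $r_j$ now refers to the strip of height $h$. The first term is bounded by (17). For the second, put $L=\lfloor M/7\rfloor$. The loops of the strip that meet columns $0$ and $L$ have expected mass
$$\sum_j(j+1-L)_+r_j\ge\frac M7\sum_{j+1\ge M/3}r_j.$$
By (13), the left-hand side obeys a bound of the form (17) as well.

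Together with (24) and (28), these estimates give (23). Subsection D now yields $R_\nu(0,H)\to0$, which is (C) for an open top.

### G. Closed top

Reflection in a horizontal line preserves $v$ and exchanges $(1,0)$ with $(0,1)$. It preserves $f$, since it maps the open–open strip to itself. So (A)–(C) hold for $(0,1)$.

Let $f^*,v^*$ be the constants of the dual weights. Inserting (7) into the first identity of (4) gives
$$v^*=v,\qquad f=f^*+\mathbb E\ln(c_1c_2).$$
Since $\chi^{(0,0)}=\xi\chi^{(1,1)}$, the second identity of (4) then gives (A)–(C) for two closed boundaries. The proof is complete.

### H. Sharpness of the moment condition

Let all vertical weights be $1$, and let all horizontal weights in row $y$ be $\zeta_y$. Take the $\zeta_y\ge1$ independent and identically distributed, with infinite mean but with finite moments of every order $p<1$. This environment is stationary and ergodic, and its glued cylinders are seamless. A Fourier transform in $x$ gives
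$$Z^{(1,1)}_{MN}=\prod_y\zeta_y^M\prod_{k=1}^N(2\cosh M\gamma_k-2+\xi).$$
Here $2\cosh\gamma_k-2$ is the $k$-th smallest eigenvalue of $\zeta^{-1}$ times the Dirichlet Laplacian of the chain.

The average of $\zeta_y$ over any fixed fraction of the rows tends to infinity. The min–max principle, with $k$ separated tent functions, therefore gives $N\gamma_k\to0$ in probability for each fixed $k$. For $\xi<4$, every factor of $Z(\omega)/Z(1)$ is at most one, and the $k$-th factor tends to $\xi/4$. Hence $Z(\omega)/Z(1)\to0$, so (6) and (8) fail for every $v\in(0,\infty)$.

By (4), they also fail for the dual environment with closed boundaries. There the weights are bounded, and $\mathbb Ec_e^{-p}<\infty$ for all $p<1$. Thus neither exponent in (1) can be lowered for stationary ergodic weights.

## IV. CONFORMAL FIELD THEORY OF SPANNING WEBS

The functions (5) are the characters that appear for unit weights in [2]. They belong to three modules of symplectic fermions: the irreducible periodic module for two open boundaries, the antiperiodic module for mixed boundaries, and the projective periodic module for two closed boundaries. Put $[r]=\sum_{j=0}^{r-1}\omega^{r-1-2j}$. The triple product formula gives
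$$\chi^{(1,1)}=\sum_{r\ge1}[r]\,\chi_{r1}(q),\qquad\chi^{(0,1)}=\sum_{r\ge1}[r]\,\chi_{r2}(q), \tag{29}$$
where the irreducible Virasoro characters at central charge $-2$ are
$$\chi_{rs}(q)=\frac{q^{\Delta_{rs}+1/12}(1-q^{rs})}{\prod_{n\ge1}(1-q^n)},\qquad\Delta_{rs}=\frac{(2r-s)^2-1}8.$$

Each of these characters can be recovered from a single large sample. The ratio $Z(\omega)/Z(1)$ is a polynomial in $\xi$ with non-negative coefficients, equal to one at $\xi=4$. By monotonicity, the convergence in (6) implies uniform convergence of this ratio on $0\le\xi\le4$, in probability. So its Fourier coefficients in $\omega$ converge.

The coefficient of $[r]$ therefore tends to $\chi_{r1}(q)/\chi^{(1,1)}(q,1)$ for open boundaries, and to $\chi_{r2}(q)/\chi^{(0,1)}(q,1)$ for mixed ones. For closed boundaries the numerator is $\chi_{r-1,1}+2\chi_{r1}+\chi_{r+1,1}$, with $\chi_{01}=0$. With $r=s+1$, the leading conformal weights in the closed and mixed cases are $s(s-1)/2$ and $(4s^2-1)/8$. These form the first column of the extended Kac table, as they do without disorder.

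By Vitali's theorem, the coefficients of the powers of $\xi$ converge as well. For any cycle weight $0<\xi\le4$, the law of the number of cycles in the given environment thus converges in probability. The limit is the law of a sum of independent Bernoulli variables with odds
$$\frac{\xi q^n}{(1-q^n)^2},\qquad n=j+\frac{\mu+\nu}2,\quad j\ge0.$$
For closed boundaries, the term $n=0$ is one compulsory cycle. The Bernoulli structure on finite annular graphs is due to Kenyon [6].

Finally, the Casimir term in (7) is $\pi v\,c_{\rm eff}/(24N)$, with
$$c_{\rm eff}=-2+3(\mu-\nu)^2. \tag{30}$$
This is the value for central charge $-2$, with lowest conformal weight $0$ for equal boundaries and $-1/8$ for mixed ones.

## CONCLUSIONS

The symplectic fermion characters of spanning webs persist under stationary ergodic disorder for which the weights and their inverses are integrable. The disorder changes the bulk and boundary free energies and rescales the aspect ratio by $v$. The dependence on the cycle weight and the Casimir term of the strip are established for all such environments. The full expansion (8) is established on seamless cylinders, which include those with independent weights. A seam can carry a free energy of its own, so some hypothesis of this kind is natural there.

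Several questions remain open. Our error terms come without a rate. For independent weights, a condition weaker than (1) may suffice. In the limit where $M\to\infty$ first, we have treated only the leading sector. The weights $\Delta_{rs}$ should also govern the Lyapunov spectrum of the random transfer matrix, but we have not proved this. Finally, characters do not detect Jordan cells, so our results do not establish indecomposability of the underlying modules.

## References

[1] G. Kirchhoff, Ann. Phys. Chem. **72**, 497 (1847).

[2] J. G. Brankov, S. Y. Grigorev, V. B. Priezzhev and I. Y. Tipunin, *Two-dimensional spanning webs as (1,2) logarithmic minimal model*, arXiv:0810.2231.

[3] H. G. Kausch, Nucl. Phys. B **583**, 513 (2000).

[4] P. A. Pearce and J. Rasmussen, J. Stat. Mech. P02015 (2007).

[5] R. Forman, Topology **32**, 35 (1993).

[6] R. Kenyon, Ann. Probab. **39**, 1983 (2011).

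[7] A. Kassel and R. Kenyon, Ann. Probab. **45**, 932 (2017).

[8] J. Dubédat and R. Gheissari, J. Stat. Phys. **159**, 75 (2015).

[9] N. Berestycki, B. Laslier and G. Ray, *Dimers on Riemann surfaces II: conformal invariance and scaling limit*, arXiv:2207.09875.

[10] Y. Pang, *Universality for the 2D random walk loop soup*, arXiv:2603.13161.

[11] S. Finski, *Spanning trees, cycle-rooted spanning forests on discretizations of flat surfaces and analytic torsion*, arXiv:2001.05162.

[12] K. Izyurov and M. Khristoforov, *Asymptotics of the determinant of discrete Laplacians on triangulated and quadrangulated surfaces*, arXiv:2007.08941.

[13] R. L. Greenblatt, *Discrete and zeta-regularized determinants of the Laplacian on polygonal domains with Dirichlet boundary conditions*, arXiv:2102.04837.

[14] A. W. W. Ludwig and J. L. Cardy, Nucl. Phys. B **285**, 687 (1987).

[15] J. L. Jacobsen and J. L. Cardy, Nucl. Phys. B **515**, 701 (1998).

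[16] Y. Le Jan, *Markov Paths, Loops and Fields*, Lecture Notes in Mathematics 2026 (Springer, 2011).

[17] J. Dubédat, J. Amer. Math. Soc. **22**, 995 (2009).

[18] T. Carleman, C. R. Acad. Sci. Paris **196**, 995 (1933).

[19] S. Neukamm, M. Schäffner and A. Schlömerkemper, *Stochastic homogenization of nonconvex discrete energies with degenerate growth*, arXiv:1606.06533.

[20] M. Biskup, Probab. Surv. **8**, 294 (2011).
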